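\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem*{untheorem}{Main Theorem}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\wh}{\widehat}
\newcommand{\wti}{\widetilde}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\nb}{\mathrm{nb}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\orb}{\mathrm{orb}}
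\renewcommand{\log}{\mathrm{log}}

\begin{document}

\title[Kato-Nakayama spaces that are not K\"ahler]{Kato-Nakayama spaces and root stacks \\ that do not come from smooth varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that projective log smooth varieties over the standard log point have fundamental groups that do not occur in K\"ahler geometry. In one example, the geometric fundamental group of the infinite root stack is not the \'etale fundamental group of any smooth projective variety. In another, the infinite root stack has the geometric homotopy type of a smooth projective variety, and yet the fiber of the Kato-Nakayama space is not dominated by any compact K\"ahler manifold, and its fundamental group has no K\"ahler subgroup of finite index.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

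In this paper we prove that the topology of projective log smooth varieties is strictly richer than that of smooth projective varieties. This holds for both of the ``underlying spaces'' of a log scheme, the Kato-Nakayama space and the infinite root stack. We also show that the first can detect the difference when the second does not.

These are the two spaces on which parabolic sheaves live. Those with rational weights are sheaves on the infinite root stack $\sqrt[\infty]{X}$, by work of Borne, Talpo and Vistoli \cite{BV, TV}, and Talpo \cite{talpo} interpreted those with real weights as sheaves on the Kato-Nakayama space $X_\log$ of \cite{KN}. Behind this is the theorem of Carchedi, Scherotzke, Sibilla and Talpo \cite{CSST}, according to which the homotopy type of $\sqrt[\infty]{X}$ is the profinite completion of that of $X_\log$. It is natural to ask which homotopy types arise in this way, and how much is lost in the completion.

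Suppose that $X$ is projective and semistable over the standard log point. Then $X_\log$ is a fiber bundle over the circle, and its fiber $X_\nb$ is a closed manifold. The root stack has a corresponding profinite fiber $\wh{X}_\nb$, whose fundamental group we denote by $\pi_1^\geo(X)$. When $X$ is the central fiber of a degeneration, $X_\nb$ is homeomorphic to the general fiber. Even when it is not, the cohomology of $X_\nb$ carries polarized log Hodge structures, by a theorem of Fujisawa and Nakayama \cite{FN}. So one might expect $X_\nb$ to always have the homotopy type of a projective manifold, at least after passing to a finite cover or to the profinite completion. We show that both weakened expectations are false.

\begin{untheorem}[Theorems \ref{thm:main} and \ref{thm:surfaces}]
There are projective semistable log varieties $X$ and $X'$ over the standard log point, each with two smooth components and with $X_\nb$ and $X'_\nb$ aspherical, that have the following properties.
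\begin{itemize}
\item[(a)] The group $\pi_1^\geo(X)$ is not the profinite completion of a K\"ahler group, nor the \'etale fundamental group of a smooth projective variety over an algebraically closed field.
\item[(b)] No subgroup of finite index of $\pi_1(X'_\nb)$ is a K\"ahler group, and no compact K\"ahler manifold, of any dimension, dominates $X'_\nb$.
\item[(c)] Nevertheless, $\wh{X}'_\nb$ is equivalent to the profinite completion of a smooth complex projective variety.
\end{itemize}
Both fundamental groups also occur for projective semistable log surfaces.
\end{untheorem}

The varieties are abelian schemes over a nodal curve $B$, pulled back from a Shimura curve $C$ or from $C\times C$. We show that a K\"ahler manifold with the same fundamental group would produce holomorphic maps to $C$ from a \emph{smooth} curve, and then exploit two things that maps from $B$ can do and maps from a smooth curve cannot. For (a), we contract a component of $B$, in conflict with the Riemann-Hurwitz formula. For (b), we use two maps $B\to C$ that agree on one component and differ by an involution on the other. This conflicts with unique continuation, and the conflict persists on every cover. For (c), we show that the profinite completion remembers only the genus of $B$, the adelic closure of the monodromy group, and a homology class of finite order.

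It has been known since Persson and Pinkham \cite{PP} that the $d$-semistable varieties of Friedman \cite{friedman} need not be smoothable. The closest topological result that we know of is implicit in Gompf's work \cite{gompf}. Gluing the elliptic surface $E(4)$ along a section to $\bP^2$ along a conic gives a projective semistable log surface for which $X_\nb$ is not diffeomorphic to a complex surface. That manifold is simply connected, and the argument concerns its smooth structure.

On the side of groups, Serre \cite{serre-conj} showed that the \'etale fundamental group does not determine the topological one. Du, Hao and Zhu \cite{DHZ} recently showed, with arithmetic lattices, that being a K\"ahler group is not a profinite property. The point of (b) and (c) is that this happens, even virtually, among projective log smooth varieties.

We borrow several ideas. Restricting the monodromy of a fibered K\"ahler group is the approach of Catanese \cite{catanese} and, by means of variations of Hodge structure, of Arapura \cite{arapura}. Recovering a fibration from a profinite completion is the main tool of \cite{HLPSV}. For (c) we adapt a lemma of Gasch\"utz from free groups to surface groups.

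We do not know whether (a) and (b) can be combined, i.e. whether there is an $X$ such that no open subgroup of $\pi_1^\geo(X)$ is the completion of a K\"ahler group.

\subsection*{Outline}

Section \ref{sec:preliminaries} fixes the definitions and collects the facts about K\"ahler manifolds that we use. In Section \ref{sec:abelian} we describe abelian schemes over log curves and their period maps. Section \ref{sec:profinite} contains the auxiliary group theory needed for (c). We prove the main result in Section \ref{sec:examples}, and end by passing to surfaces.

\subsection*{Notations and conventions}

Varieties are over $\bC$ unless stated otherwise, and manifolds are connected. A \emph{K\"ahler group} is the fundamental group of a compact K\"ahler manifold. A space $Z$ \emph{dominates} a closed oriented $n$-manifold $W$ if some continuous map $Z\to W$ is non-zero on $H^n(-,\bQ)$. Profinite completions are denoted by $\wh{\Gamma}$, and homomorphisms and cohomology of profinite groups are continuous. We write $[x,y]=xyx^{-1}y^{-1}$, and $\bH$ is the open upper half-plane.

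\section{Preliminaries}\label{sec:preliminaries}

\subsection{The Kato-Nakayama space}

Let $s=(\Spec\bC,\bN)$ be the standard log point. A log scheme $X$ over $s$ is \emph{semistable} if \'etale locally it has a strict smooth map over $s$ to $\Spec\bC[x_1,\dots,x_r]/(x_1\cdots x_r)$, where the map to $s$ is given by the diagonal $\bN\to\bN^r$. Such an $X$ is log smooth over $s$. We call it projective if its underlying scheme is.

If $X$ is projective and semistable, then $X_\log\to s_\log=\bS^1$ is a fiber bundle whose fibers are closed oriented manifolds \cite{NO}. The fiber over $1$ is the \emph{nearby fiber} $X_\nb$. It will be connected in all our examples. For a strict map $X\to B$ over $s$ we have $X_\nb=B_\nb\times_B X$.

\begin{example}\label{ex:curve}
Let $B=B_1\cup_b B_2$ be the union of two smooth projective curves meeting at a single node $b$. It is the central fiber of a smoothing with regular total space, which gives it a semistable log structure. The nearby fiber $\Sigma=B_\nb$ is the connected sum of $B_1$ and $B_2$, and the projection $c\colon\Sigma\to B$ collapses the connecting circle. In particular $c$ is surjective on fundamental groups, and $c_*[\Sigma]=[B_1]+[B_2]$.
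\end{example}

\subsection{The infinite root stack}\label{sec:root}

By \cite[Theorem 6.4]{CSST}, the profinite homotopy type of $\sqrt[\infty]{X}$ is canonically the profinite completion of $X_\log$. For $X=s$ it is $B\wh{\bZ}$.

\begin{definition}
We denote by $\wh{X}_\nb$ the homotopy fiber of the map of profinite homotopy types induced by $\sqrt[\infty]{X}\to\sqrt[\infty]{s}$, and by $\pi_1^\geo(X)$ its fundamental group.
\end{definition}

Recall that a group $\Gamma$ is \emph{good} if $\Gamma$ and $\wh\Gamma$ have the same cohomology with coefficients in every finite module. In that case the profinite completion of $B\Gamma$ is $B\wh\Gamma$ \cite[Section 6]{AM}. Finitely generated abelian groups and cocompact Fuchsian groups are good. Consider an extension $1\to N\to \Gamma\to\Delta\to 1$ with $\Delta$ good and $N$ finitely generated. Then the sequence of profinite completions is exact. If moreover $N$ is good and has a finite classifying space, then $\Gamma$ is good \cite[I.2.6, Exercise 2]{serre}.

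We apply this to $\pi_1(X_\log)=\Gamma\rtimes\bZ$, where $\Gamma=\pi_1(X_\nb)$. It shows that $\pi_1^\geo(X)=\wh\Gamma$, and that $\wh X_\nb\simeq B\wh\Gamma$ if $X_\nb$ is aspherical and $\Gamma$ is good.

\subsection{Fibrations of K\"ahler manifolds}\label{sec:kahler}

Let $Z$ be a compact K\"ahler manifold. A \emph{fibration} is a surjective holomorphic map $p\colon Z\to T$ with connected fibers onto a smooth projective curve. We denote by $T^\circ\subseteq T$ the set of regular values, by $F$ a smooth fiber, and by $R_1p_*\bQ$ the local system on $T^\circ$ with fiber $H_1(F,\bQ)$. We will use the following facts.

\begin{itemize}
\item[(K1)] The sequence $\pi_1(F)\to\pi_1(Z)\to\pi_1^\orb(T)\to 1$ is exact, where the orbifold structure records the multiple fibers \cite[Lemma 4.2]{catanese}. The kernel of $\pi_1^\orb(T)\to\pi_1(T)$ is generated by elements of finite order.
\item[(K2)] (Siu, Beauville.) Every surjection from $\pi_1(Z)$ onto the fundamental group of a closed oriented surface of genus at least $2$ factors through $p_*\colon\pi_1(Z)\to\pi_1(T)$, for some fibration $p$. See \cite[Section 2.3]{HLPSV}.
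\item[(K3)] (Deligne.) The local system $R_1p_*\bQ\otimes\bC$ is semisimple, and each irreducible summand underlies a polarizable complex variation of Hodge structure \cite[1.12--1.13]{deligne}.
\end{itemize}

Such a variation has a flat Hermitian form and a smooth orthogonal decomposition $\bigoplus_a V^a$. The form is $(-1)^a$-definite on $V^a$, and each $\bigoplus_{a\geq a_0}V^a$ is a holomorphic subbundle.

\section{Abelian schemes over log curves}\label{sec:abelian}

\subsection{Shimura curves}

Let $D=(-1,3)_\bQ$. This is a quaternion division algebra with $D\otimes\bR\cong M_2(\bR)$. Fix $j\in D$ with $j^2=-1$, and a maximal order $\fo$ containing $j$. Let $G$ be the algebraic group of elements of reduced norm $1$, a form of $\SL_2$. We write $G(\bZ)$ and $G(\wh\bZ)$ for the elements of norm $1$ in $\fo$ and in $\wh\fo=\fo\otimes\wh\bZ$. For $n\geq 3$ the group
$$\Lambda(n)=\{\gamma\in G(\bZ)\mid \gamma\equiv 1 \bmod n\fo\}$$
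is a torsion-free cocompact lattice in $\SL_2(\bR)$, normalized by $j$.

Let $\Lambda\subseteq\Lambda(3)$ be a subgroup of finite index. It is Zariski dense in $G$, so it spans $D$. The quotient $C=\Lambda\backslash\bH$ is a smooth projective curve of genus at least $2$, with fundamental group $\Lambda$. It carries a projective abelian scheme $A\to C$ of relative dimension $2$, whose fibers have first homology $\fo$, with $\Lambda$ acting by left multiplication \cite{KS}.

If $j$ normalizes $\Lambda$, it induces an involution $\iota$ of $C$. This is non-trivial because $j\notin\pm\Lambda$, and it fixes the image $x\in C$ of the fixed point of $j$ in $\bH$. On $\pi_1(C,x)=\Lambda$ it acts as conjugation by $j$.

\begin{lemma}\label{lemma:involution}
We can choose $\Lambda$, normalized by $j$, so that $C/\iota$ has genus at least $2$.
\end{lemma}

\begin{proof}
Let $C_0=\Lambda(3)\backslash\bH$, of genus $g$. We may assume that $C_0/\iota$ has genus at most $1$. Take for $\Lambda$ the kernel of the map from $\Lambda(3)$ to $H=H_1(C_0,\bZ/3)$. On $C_0$ the involution has at most $2g+2$ fixed points. The fixed points in $C$ above any one of them, if there are any, form a torsor under $H^\iota\cong H_1(C_0/\iota,\bZ/3)$, which has order at most $9$. So $\iota$ has at most $9(2g+2)$ fixed points on $C$. This is less than $3^{2g}(2g-2)=2g(C)-2$, and we conclude by the Riemann-Hurwitz formula.
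\end{proof}

\subsection{The log varieties}\label{sec:construction}

Let $B=B_1\cup_b B_2$ be as in Example \ref{ex:curve}, and let $f\colon B\to C^k$ be a non-constant morphism of schemes. We give the abelian scheme
$$f^*A^k=B\times_{C^k}A^k$$
the log structure pulled back from $B$. Set $\pi=\pi_1(\Sigma)$ and $\rho=f_*c_*\colon\pi\to\Lambda^k$.

\begin{proposition}\label{prop:construction}
The log scheme $X=f^*A^k$ is projective and semistable, with two smooth components of dimension $2k+1$. Its nearby fiber is aspherical with fundamental group $\Gamma=\fo^k\rtimes_\rho\pi$. Moreover $\wh X_\nb\simeq B\wh\Gamma$, where $\wh\Gamma=\wh\fo^{\,k}\rtimes\wh\pi$.
\end{proposition}

\begin{proof}
The map $X\to B$ is strict, smooth and projective with connected fibers, which gives the first claim. The nearby fiber $\Sigma\times_B X$ is a torus bundle with a section over the aspherical surface $\Sigma$, and its monodromy is $\rho$. The rest follows from (\ref{sec:root}).
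\end{proof}

\subsection{Period maps}

Given a homomorphism $\sigma\colon\pi_1(T)\to\Lambda$, we denote by $D_\sigma$ the local system on $T$ defined by left multiplication on $D$.

\begin{proposition}\label{prop:period}
Let $p\colon Z\to T$ be a fibration of a compact K\"ahler manifold, and let $\sigma\colon\pi_1(T)\to\Lambda$ be a homomorphism whose image spans $D$. Assume that there is a non-zero map $R_1p_*\bQ\to D_\sigma$ of local systems on $T^\circ$. Then, up to conjugation in $\Lambda$, the homomorphism $\sigma$ is induced by a non-constant map $T\to C$ that is holomorphic or antiholomorphic.
\end{proposition}

\begin{proof}
Let $V$ be the local system given by $\sigma$ and the standard action of $\SL_2(\bR)$ on $\bC^2$. It is irreducible, and $D_\sigma\otimes\bC\cong V\oplus V$. By (K3), $V|_{T^\circ}$ underlies a polarizable complex variation of Hodge structure.

By Schur's lemma the polarization is a real multiple of the invariant form $i\det(v,\overline{w})$. This form has signature $(1,1)$, and its isotropic lines are the points of $\bP^1(\bR)$. Hence the Hodge decomposition consists of two definite line bundles, and the one with the higher index is holomorphic. It defines a $\sigma$-equivariant holomorphic map from the universal cover of $T^\circ$ to one of the two components of $\bP^1(\bC)\setminus\bP^1(\bR)$.

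Complex conjugation exchanges these components and commutes with $\Lambda$. So we obtain a holomorphic or antiholomorphic map $T^\circ\to C$, which extends to $T$ because $C$ is compact and hyperbolic. The extension induces $\sigma$, since $\pi_1(T^\circ)\to\pi_1(T)$ is surjective. In particular it is not constant.
\end{proof}

\section{Profinite surface groups}\label{sec:profinite}

The material of this section is used only for part (c) of the main theorem. Let $\Sigma$ be a closed oriented surface of genus $g\geq 2$, and write
$$\pi=\pi_1(\Sigma)=\langle a_1,b_1,\dots,a_g,b_g\mid [a_1,b_1]\cdots[a_g,b_g]\rangle .$$
A homomorphism $\phi$ from $\pi$ to a finite group $Q$ has a class $[\phi]=\phi_*[\Sigma]\in H_2(Q,\bZ)$. Consider a central extension of $Q$ with class $\omega\in H^2(Q,\bC^\times)=\Hom(H_2(Q,\bZ),\bC^\times)$. With a suitable sign convention, the product of the commutators of any lifts of the $\phi(a_i),\phi(b_i)$ is $\omega([\phi])$.

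Two surjections from a finitely generated free profinite group onto the same group differ by an automorphism, by a lemma of Gasch\"utz (see \cite[Section 7]{lubotzky}). For discrete surface groups, $[\phi]$ classifies surjections onto $Q$ once $g$ is large in terms of $Q$ \cite{DT}. We need a statement in fixed genus, and we obtain it by combining the counting argument of Gasch\"utz with the character method of Frobenius.

\begin{lemma}\label{lemma:count}
Let $\alpha\colon P\to Q$ be a surjection of finite groups and $z\in H_2(P,\bZ)$. For a surjection $\phi\colon\pi\to Q$, the number of surjections $\psi\colon\pi\to P$ with $\alpha\psi=\phi$ and $[\psi]=z$ depends on $\phi$ only through $[\phi]$.
\end{lemma}

\begin{proof}
It is enough to prove this without requiring $\psi$ to be surjective. Indeed, we can then sort the lifts by their image $P'\subseteq P$ and their class in $H_2(P',\bZ)$, and conclude by induction on $|P|$. By Fourier inversion on $H_2(P,\bZ)$, it suffices to show that for each $\omega\in H^2(P,\bC^\times)$ the sum of $\omega([\psi])$ over all lifts $\psi$ depends only on $[\phi]$.

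Represent $\omega$ by a central extension $\wti P$ of $P$ by a finite group $\mu\subseteq\bC^\times$. Let $N$ be the kernel of $\wti P\to Q$, and choose lifts $\wti a_i,\wti b_i\in\wti P$ of $\phi(a_i),\phi(b_i)$. In the group algebra $\bC[\wti P]$, set
$$t_i=\sum_{n,n'\in N}[n\wti a_i,n'\wti b_i],\qquad t=t_1\cdots t_g .$$
The coefficient of $\zeta\in\mu$ in $t$ is $|\mu|^{2g}$ times the number of lifts $\psi$ with $\omega([\psi])=\zeta$. So it suffices to show that the action of $t$ on each irreducible representation $V$ of $\wti P$ depends only on $[\phi]$.

Decompose $V=\bigoplus_\chi U_\chi\otimes M_\chi$, where $U_\chi$ is the irreducible representation of $N$ with character $\chi$. Let $E^\chi_{kl}$ be matrix units for $\bC[N]=\prod_\chi\End(U_\chi)$. The Schur orthogonality relations say that
$$\sum_{n\in N}n\otimes n^{-1}=\sum_\chi\frac{|N|}{\chi(1)}\sum_{k,l}E^\chi_{kl}\otimes E^\chi_{lk}.$$
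Writing $a=\wti a_i$ and $b=\wti b_i$, we find
$$t_i=\sum_{\chi,\chi'}\frac{|N|^2}{\chi(1)\chi'(1)}\sum_{k,l,r,s}E^\chi_{kl}\,a\,E^{\chi'}_{rs}\,b\,a^{-1}E^\chi_{lk}\,b^{-1}E^{\chi'}_{sr}.$$
The group $\wti P$ permutes the isotypic components of $V$. A term acts as zero unless $b^{-1}\chi'=\chi$, $ba^{-1}\chi=\chi'$ and $a\chi'=\chi$, that is, unless $\chi'=\chi$ and this character is fixed by $a$ and $b$.

In that case $a$ and $b$ act on $U_\chi\otimes M_\chi$ as tensor products $a'\otimes a''$ and $b'\otimes b''$. On $M_\chi$ every term of the inner sum gives $[a'',b'']$. On $U_\chi$, since $\sum_{k,l}E_{kl}yE_{lk}=\mathrm{tr}(y)$, the inner sum gives
$$\sum_{r,s}\mathrm{tr}(E_{rs}b')\,b'^{-1}E_{sr}=b'^{-1}b'=1 .$$
Thus $t_i$ acts on $U_\chi\otimes M_\chi$ as $(|N|/\chi(1))^2\cdot 1\otimes[a'',b'']$ if $a$ and $b$ fix $\chi$, and as zero otherwise.

Since $\phi$ is surjective, $N$ and the elements $\wti a_i,\wti b_i$ generate $\wti P$. So $t$ acts as zero unless $V$ has a single isotypic component $U_\chi\otimes M_\chi$. If it does, $M_\chi$ is a projective representation of $Q$, whose class $\omega_V\in H^2(Q,\bC^\times)$ does not involve $\phi$. Then $t$ acts as the scalar $(|N|/\chi(1))^{2g}\,\omega_V([\phi])$.
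\end{proof}

\begin{proposition}\label{prop:gaschutz}
Let $\phi_1,\phi_2\colon\wh\pi\to K$ be surjections onto a profinite group, that have the same class in $H_2(Q,\bZ)$ for every finite quotient $Q$ of $K$. Then $\phi_1=\phi_2\theta$ for some automorphism $\theta$ of $\wh\pi$.
\end{proposition}

\begin{proof}
For an open normal subgroup $U\subseteq\wh\pi$, let $\alpha\colon\wh\pi/U\to K/\phi_2(U)$ be induced by $\phi_2$. The projection $\wh\pi\to\wh\pi/U$ is a surjective lift of the reduction of $\phi_2$. By Lemma \ref{lemma:count}, the reduction of $\phi_1$ also has a surjective lift. The sets of these lifts are finite and non-empty, so their inverse limit over $U$ is non-empty. An element of it is a surjection $\theta\colon\wh\pi\to\wh\pi$ with $\phi_2\theta=\phi_1$. Finitely generated profinite groups are Hopfian, so $\theta$ is an automorphism.
\end{proof}

For the groups $K$ that we need, the classes have bounded order.

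\begin{lemma}\label{lemma:torsion}
Let $K$ be an open subgroup of $G(\wh\bZ)^2$. There is an integer $m\geq 2$ with the following property: for every homomorphism from a closed oriented surface group to $K$, and every finite quotient $Q$ of $K$, the resulting class in $H_2(Q,\bZ)$ is killed by $m$.
\end{lemma}

\begin{proof}
It suffices to find $m$ that kills $H^2(K,\bQ/\bZ)$, since the class is detected by $H^2(Q,\bQ/\bZ)$. By restriction and corestriction we may shrink $K$. So assume that $K=\prod_\ell K_\ell$, where $K_\ell$ is a uniform pro-$\ell$ group for $\ell$ in a finite set $S\supseteq\{2,3\}$, and $K_\ell\cong\SL_2(\bZ_\ell)^2$ otherwise.

For $\ell\geq5$ the groups $\SL_2(\bZ/\ell^r)$ are perfect and have trivial Schur multiplier \cite{beyl}. The K\"unneth formula then gives $H^2(K,\bQ/\bZ)=\bigoplus_{\ell\in S}H^2(K_\ell,\bQ_\ell/\bZ_\ell)$. By Lazard's theorems \cite[V.2]{lazard}, for $\ell\in S$ the modules $H^i(K_\ell,\bZ_\ell)$ are finitely generated, and $H^2(K_\ell,\bQ_\ell)$ embeds in the second cohomology of the Lie algebra of $K_\ell$. The latter vanishes, because the Lie algebra is semisimple. Hence $H^2(K_\ell,\bQ_\ell/\bZ_\ell)$ embeds in the torsion of $H^3(K_\ell,\bZ_\ell)$, which is finite.
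\end{proof}

\section{The examples}\label{sec:examples}

We can now put the pieces together.

\begin{theorem}\label{thm:main}
There are projective semistable log varieties $X$ and $X'$ over the standard log point, of dimensions $3$ and $5$, each with two smooth components and aspherical nearby fiber, such that:
\begin{itemize}
\item[(a)] $\pi_1^\geo(X)$ is neither the profinite completion of a K\"ahler group, nor the \'etale fundamental group of a smooth projective variety over an algebraically closed field;
\item[(b)] no subgroup of finite index of $\pi_1(X'_\nb)$ is K\"ahler, and no compact K\"ahler manifold dominates $X'_\nb$;
\item[(c)] $\wh X'_\nb$ is equivalent to the profinite completion of a smooth projective variety.
\end{itemize}
\end{theorem}

Both varieties are obtained from Proposition \ref{prop:construction}. We treat the three parts in turn.

\subsection{An obstruction from the root stack}

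Take $\Lambda=\Lambda(n)$, with $n$ so large that $C$ has genus $g\geq 3$. Let $B$ be the union of $C$ and an elliptic curve, meeting at one node. Let $f\colon B\to C$ be the identity on $C$ and constant on the elliptic curve, and set $X=f^*A$.

Then $\Sigma$ has genus $g+1$, and $\pi_1^\geo(X)=\wh\Gamma=\wh\fo\rtimes\wh\pi$. The image of $\wh\pi$ in $\End(\wh\fo)$ is the closure of $\Lambda$, acting by left multiplication.

\begin{proof}[Proof of Theorem \ref{thm:main} (a)]
Fix a prime $\ell$. No non-zero linear form on $D\otimes\bQ_\ell$ is invariant under a subgroup of finite index of $\Lambda$. Therefore
\begin{equation}\label{eq:kills}
\text{for $U\subseteq\wh\Gamma$ open, every homomorphism $U\to\bQ_\ell$ vanishes on $U\cap\wh\fo$.}
\end{equation}
Assume that $Z$ is a compact K\"ahler manifold with $\wh{\pi_1(Z)}=\wh\Gamma$. We derive a contradiction in three steps.

\medskip

\emph{Construction of a fibration}:

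\medskip

By (\ref{eq:kills}) we have $H^1(Z,\bQ_\ell)=H^1(\wh\Gamma,\bQ_\ell)=H^1(\wh\pi,\bQ_\ell)$, which has dimension $2g+2$. The cup products of these classes come from $H^2(\wh\pi,\bQ_\ell)\cong\bQ_\ell$. So the image of $\bigwedge^2H^1(Z,\bQ)$ in $H^2(Z,\bQ)$ is a Hodge structure of dimension at most $1$, and has no part of type $(2,0)$. Hence any two holomorphic $1$-forms on $Z$ have zero wedge product. By the Castelnuovo-de Franchis theorem, they are all pulled back along a fibration $p\colon Z\to T$, and $T$ has genus $g+1$.

\medskip

\emph{Identification of the fiber group}:

\medskip

Let $\Delta=\pi_1^\orb(T)$, and let $N$ be the image of $\pi_1(F)$ in $\pi_1(Z)$. By (K1) and (\ref{sec:root}) we have an exact sequence
$$1\to\wh N\to\wh\Gamma\to\wh\Delta\to 1 .$$
We claim that $\wh N=\wh\fo$ and $\Delta=\pi_1(T)$.

Let $Q$ be a finite quotient of $\Delta$ with torsion-free kernel; such quotients are cofinal. It is the group of a branched Galois cover $T'\to T$, and it acts faithfully on $H^1(T',\bQ_\ell)$ because $T'$ has genus at least $2$. This space embeds equivariantly in $\Hom(U,\bQ_\ell)$, where $U$ is the kernel of $\wh\Gamma\to Q$. Since $[\wh\fo,U]\subseteq U\cap\wh\fo$, it follows from (\ref{eq:kills}) that $\wh\fo$ acts trivially on $\Hom(U,\bQ_\ell)$. So $\wh\fo$ maps trivially to $Q$, and thus $\wh\fo\subseteq\wh N$.

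We obtain surjections $\wh\pi\to\wh\Delta\to\wh{\pi_1(T)}$. The outer groups are isomorphic and Hopfian, so both maps are isomorphisms. As $\Delta$ is residually finite, the claim follows.

\medskip

\emph{Identification of the monodromy}:

\medskip

Let $L$ be the abelianization of $N$. It is a $\pi_1(T)$-module and a quotient of $H_1(F,\bZ)$. We have $L\otimes\wh\bZ=\wh\fo$, so $L$ is free of rank $4$. Let $D'\subseteq\End(L\otimes\bQ)$ be the algebra spanned by the image of $\pi_1(T)$, and set $\fo'=D'\cap\End(L)$.

In $\End(\wh\fo)$, the groups $\pi_1(T)$ and $\Lambda$ have images with the same closure, so they span the same $\wh\bZ$-submodule. This submodule has finite index both in $\fo'\otimes\wh\bZ$ and in the ring $\wh\fo$ of left multiplications. The quotient of $\End(\wh\fo)$ by either of these two is torsion-free. Therefore $\fo'\otimes\wh\bZ=\wh\fo$.

It follows that $D'$ is a quaternion algebra with the same invariants as $D$ at all finite places, so $D'\cong D$, and that $\fo'$ is a maximal order. Maximal orders in an indefinite quaternion algebra over $\bQ$ are conjugate, by Eichler's theorem (see \cite[III.5]{vigneras}). So we can fix an isomorphism of rings $\fo'\cong\fo$.

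The images of the elements of $\pi_1(T)$ in $\fo'$ have reduced norm $1$ and are congruent to $1$ modulo $n$, as we can check in $\fo'\otimes\wh\bZ$. The monodromy is therefore a homomorphism $\sigma\colon\pi_1(T)\to\Lambda(n)$ whose image spans $D$. Since $L\otimes\bQ$ is a $D$-module of rank $1$, it is isomorphic to $D_\sigma$.

Proposition \ref{prop:period} now gives a branched cover $T\to C$. Its degree is not $1$, because the genera are $g+1$ and $g$. The Riemann-Hurwitz formula then gives $2g\geq 2(2g-2)$, which is false for $g\geq 3$. This is the desired contradiction.

\medskip

The statement about varieties in characteristic $0$ follows by the Lefschetz principle. In characteristic $p$, consider a smooth projective variety whose Albanese variety has dimension $d$. Then $\Hom(\pi_1,\bQ_\ell)$ has dimension $2d$ for $\ell\neq p$, and dimension at most $d$ for $\ell=p$. For $\wh\Gamma$ the dimension is $2g+2$ at every prime, so this case is excluded as well.
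\end{proof}

\subsection{An obstruction from the Kato-Nakayama space}\label{sec:kn.example}

From now on $\Lambda$ is as in Lemma \ref{lemma:involution}, and $q\colon C\to C/\iota$ is the quotient map. For $i=1,2$, let $h_i\colon B_i\to C$ be a map of smooth projective curves that is surjective on fundamental groups. The identity maps are enough for (b), and we will make a more careful choice for (c). Glue $B_1$ and $B_2$ at points lying over the fixed point $x$, and define $f=(f_1,f_2)\colon B\to C^2$ by
$$f|_{B_1}=(h_1,h_1),\qquad f|_{B_2}=(h_2,\iota h_2).$$
Note that $qf_1=qf_2$. We set $X'=f^*A^2$, so that $\Gamma'=\pi_1(X'_\nb)=\fo^2\rtimes_\rho\pi$, with $\rho=(\rho_1,\rho_2)$.

The image $H\subseteq\Lambda^2$ of $\rho$ is generated by the elements $(\gamma,\gamma)$ and $(\gamma,j\gamma j^{-1})$ for $\gamma\in\Lambda$. In particular it does not depend on the $h_i$.

\begin{lemma}\label{lemma:dense}
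The group $H$ is Zariski dense in $G\times G$.
\end{lemma}

\begin{proof}
The closure contains the diagonal, so it meets $1\times G$ in a normal subgroup of $G$. This subgroup contains the elements $\gamma^{-1}j\gamma j^{-1}$ of $\Lambda$. One of them is non-trivial, because $j$ is not central, and so has infinite order. Since $G$ is almost simple, the subgroup is all of $G$.
\end{proof}

\begin{proposition}\label{prop:no.map}
Let $Z$ be a compact K\"ahler manifold, and $u\colon\pi_1(Z)\to\Gamma'$ a homomorphism whose image has finite index. Then $H^2(\Gamma',\bQ)\to H^2(Z,\bQ)$ is not injective.
\end{proposition}

\begin{proof}
Assume that it is injective. By (K2), the composite $\pi_1(Z)\to\pi$ equals $wp_*$, for a fibration $p\colon Z\to T$ and a homomorphism $w\colon\pi_1(T)\to\pi$ with image of finite index. Set $\sigma_i=\rho_iw$. Its image has finite index in $\Lambda$. Since $u$ maps $\pi_1(F)$ into $\fo^2$, it induces maps of local systems
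$$e_i\colon R_1p_*\bQ\to D_{\sigma_i},\qquad i=1,2 .$$

We claim that $e_i\neq 0$. The group $\Gamma_i=\fo\rtimes_{\rho_i}\pi$ is a retract of $\Gamma'$, so $H^2(\Gamma_i,\bQ)$ injects into $H^2(Z,\bQ)$. This space is the second cohomology of the torus bundle $(f_i^*A)_\nb\to\Sigma$, and it has dimension at least $2$. Indeed, the fundamental class of $\Sigma$ pulls back to a non-zero class that vanishes on the fibers, whereas an ample class of $A$ does not vanish on the fibers.

If $e_i=0$, then $\pi_1(Z)\to\Gamma_i$ kills $\pi_1(F)$. Since $\Gamma_i$ is torsion-free, it factors through $\pi_1(T)$ by (K1). The induced map on $H^2$ then has rank at most $1$, which is impossible. This proves the claim.

By Proposition \ref{prop:period}, each $\sigma_i$ is induced by a non-constant map $g_i\colon T\to C$ that is holomorphic or antiholomorphic. From $qf_1=qf_2$ we get $q_*\sigma_1=q_*\sigma_2$, so $qg_1$ and $qg_2$ are homotopic. In particular their degrees have the same sign. After conjugating the complex structure of $T$ if necessary, we may assume that both $g_i$ are holomorphic.

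The maps $qg_1$ and $qg_2$ pull back holomorphic $1$-forms in the same way. So in the Jacobian of $C/\iota$ they differ by a translation, which preserves the curve $C/\iota$. A curve of genus at least $2$ has no non-trivial automorphism acting trivially on homology, and hence $qg_1=qg_2$.

Thus $T$ is the union of the closed algebraic subsets $\{g_2=g_1\}$ and $\{g_2=\iota g_1\}$. Being irreducible, it equals one of them. Consequently $\sigma_2=\delta\sigma_1\delta^{-1}$ for some $\delta\in G(\bQ)$, and the image of $\rho w$ lies in the graph of an automorphism of $G$. But this image has finite index in $H$, and $G\times G$ is connected. This contradicts Lemma \ref{lemma:dense}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (b)]
Recall that for any manifold $W$ the map $H^2(\pi_1(W),\bQ)\to H^2(W,\bQ)$ is injective. Restriction to a subgroup of finite index is also injective on rational cohomology. So by Proposition \ref{prop:no.map}, no subgroup of finite index of $\Gamma'$ is K\"ahler.

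Now let $W$ be any closed oriented manifold with fundamental group $\Gamma'$, for instance $X'_\nb$. Suppose that a map $Z\to W$ from a compact K\"ahler manifold is non-zero on top cohomology. By Poincar\'e duality it is injective on all of $H^*(W,\bQ)$. The image of $\pi_1(Z)$ has finite index, since otherwise the map would lift to a non-compact cover of $W$, whose top cohomology vanishes. This again contradicts Proposition \ref{prop:no.map}.
\end{proof}

\subsection{Comparison with a smooth variety}

It remains to choose the maps $h_i$ so that the root stack of $X'$ does not see the obstruction.

\begin{proof}[Proof of Theorem \ref{thm:main} (c)]
Let $K$ be the closure of $H$ in $G(\wh\bZ)^2$. By strong approximation, a finitely generated Zariski dense group of integral points of a connected, simply connected semisimple $\bQ$-group has open closure in the group of $\wh\bZ$-points \cite[Theorem 5.4]{nori}. So $K$ is open, by Lemma \ref{lemma:dense}. Let $m$ be given by Lemma \ref{lemma:torsion}.

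The group $K\cap\Lambda^2$ has finite index in $\Lambda^2$, and it is dense in $K$ because it contains $H$. Let $E$ be a smooth ample curve in the corresponding finite \'etale cover of $C^2$. By the Lefschetz theorem, $\pi_1(E)\to K$ has dense image.

Every smooth projective curve of genus $e$ has covers of degree $m$ that are surjective on fundamental groups and have any prescribed large genus. To see this, take $2r$ simple branch points with $r\geq m-1$, and local monodromies that come in equal pairs and generate the symmetric group. The cover has genus $m(e-1)+r+1$. It has no non-trivial intermediate \'etale cover, because the local monodromies act transitively.

Choose such covers $h_1\colon B_1\to C$, $h_2\colon B_2\to C$ and $B_0\to E$, with
$$g(B_0)=g(B_1)+g(B_2)=g(\Sigma).$$
Use the first two to define $X'$, and set $Y=B_0\times_{C^2}A^2$. This is an aspherical smooth projective variety. If we identify $\pi_1(B_0)$ with $\pi$ by a homeomorphism, its fundamental group is $\fo^2\rtimes_{\rho_0}\pi$, where $\rho_0$ is induced by $B_0\to C^2$.

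Both $\rho$ and $\rho_0$ extend to surjections $\wh\pi\to K$. In $H_2(Q,\bZ)$, for a finite quotient $Q$ of $K$, the class of $\rho_0$ is $m$ times the class of $E$. By Example \ref{ex:curve}, the class of $\rho$ is $m$ times the sum of the classes of the diagonal and of the graph of $\iota$. Both vanish by the choice of $m$.

Proposition \ref{prop:gaschutz} gives an automorphism $\theta$ of $\wh\pi$ with $\rho=\rho_0\theta$. Then $(v,\gamma)\mapsto(v,\theta(\gamma))$ is an isomorphism
$$\pi_1^\geo(X')=\wh\fo^{\,2}\rtimes_\rho\wh\pi\ \cong\ \wh\fo^{\,2}\rtimes_{\rho_0}\wh\pi=\wh{\pi_1(Y)} .$$
By Proposition \ref{prop:construction} and (\ref{sec:root}), the classifying spaces of these groups are $\wh X'_\nb$ and the profinite completion of $Y$.
\end{proof}

\subsection{Surfaces}

The nearby fiber of a projective semistable log curve is a closed oriented surface, so dimension $2$ is the smallest in which new groups can appear. Both of our groups appear there.

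\begin{theorem}\label{thm:surfaces}
There are projective semistable log surfaces $S$ and $S'$, each with two smooth components, such that $\pi_1(S_\nb)\cong\pi_1(X_\nb)$ and $\pi_1(S'_\nb)\cong\pi_1(X'_\nb)$. Statement (a) of Theorem \ref{thm:main} holds for $S$, statement (b) holds for $S'$, and $\pi_1^\geo(S')$ is the \'etale fundamental group of a smooth projective variety.
\end{theorem}

\begin{proof}
The construction is the same in both cases, so we describe it for $X$. Let $X_1,X_2$ be the components of $X$. They meet along the fiber $X_b$ over the node. Embed $X$ in a projective space, and let $S=S_1\cup S_2$ be a general linear section of dimension $2$, with the induced log structure. The surfaces $S_i$ and the curve $S_b=S\cap X_b$ are smooth and connected. By transversality $S\to B$ is smooth along $S_b$, so $S$ is semistable.

The manifold $X_\nb$ is the union of two manifolds with interiors $X_i\setminus X_b$, along their common boundary $X_b\times\bS^1$. Hence its fundamental group is the pushout of
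$$\pi_1(X_1\setminus X_b)\longleftarrow\pi_1(X_b)\times\bZ\longrightarrow\pi_1(X_2\setminus X_b),$$
and there is a compatible description for $S_\nb$. By the Lefschetz theorem for general linear sections of smooth quasi-projective varieties \cite[II.5.1]{GM}, the maps $\pi_1(S_i\setminus S_b)\to\pi_1(X_i\setminus X_b)$ are isomorphisms, and $\pi_1(S_b)\to\pi_1(X_b)$ is surjective. The two pushouts are therefore isomorphic.

The remaining assertions follow from (\ref{sec:root}) and Theorem \ref{thm:main}. For domination, note that the proof of (b) applies to every closed oriented manifold with fundamental group $\Gamma'$.
\end{proof}

\end{document}
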